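# A short proof of the spectral large deviations of sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Hiesmayr and Nam determined the upper and lower tail large deviations of the largest eigenvalue of the Erdős–Rényi graph $G(n,d/n)$ with Weibull edge weights of shape $\alpha\neq2$. We give a short, self-contained proof of all four of their theorems at once. It rests on a first-moment bound over connected subgraphs and on Harris's inequality. It needs a weaker tail hypothesis, and it includes the Gaussian case of Ganguly and Nam. We also solve the variational problem that appears in the rate function.

## 1. Introduction

### Setting

Fix $d>0$ and $\alpha>0$. Let $X$ be the adjacency matrix of $G(n,d/n)$. Let $Y_{ij}=Y_{ji}$, for $i<j$, be independent copies of a real random variable $\xi$, independent of $X$. Put $Z_{ij}=X_{ij}Y_{ij}$ and $Z_{ii}=0$, and let $\lambda_1(Z)$ be the largest eigenvalue of $Z$. We assume only that, as $t\to\infty$,
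$$
\mathbb P(\xi\ge t)=e^{-(1+o(1))t^\alpha}
\qquad\text{and}\qquad
\mathbb P(|\xi|\ge t)=e^{-(1+o(1))t^\alpha}. \tag{T}
$$

Write $L=\log n$ and $\ell=\log\log n$. The typical size of $\lambda_1(Z)$ is
$$
\Lambda=\begin{cases}
L^{1/\alpha}, & \alpha\le 2,\\[2pt]
2^{1/\alpha}\alpha^{-1/2}(\alpha-2)^{1/2-1/\alpha}\,L^{1/2}\,\ell^{1/\alpha-1/2}, & \alpha>2.
\end{cases}
$$
For $\theta\ge1$ and integers $k\ge2$, let
$$
\phi_\theta(k)=\max\Big\{\sum_{i\ne j}(v_iv_j)^\theta:\ v\in[0,1]^k,\ \sum_i v_i=1\Big\},
$$
where the first sum is over ordered pairs. For $1<\alpha\le2$ put $\beta=\alpha/(\alpha-1)$ and $c_k=\frac12\phi_{\beta/2}(k)^{1-\alpha}$. For $\alpha\le1$ put $c_k=1$. For $x>0$ define
$$
I(x)=\begin{cases}
\displaystyle\min_{k\ge2}\Big\{\frac{k(k-3)}2+c_kx^\alpha\Big\}, & \alpha\le2,\\[6pt]
x^2-1, & \alpha>2.
\end{cases}
$$

Since $\phi_{\beta/2}(2)=2^{1-\beta}$, we have $c_2=1$. So the term $k=2$ equals $x^\alpha-1$, and it is the minimum whenever $x\le1$ or $\alpha\le1$. For bounded $x$ only finitely many $k$ matter. Thus $I$ is always continuous and strictly increasing, with $I(1)=0$.

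**Theorem 1.** *Assume (T). For every $x>0$,*
$$
J_n(x):=-\log\mathbb P\big(\lambda_1(Z)<x\Lambda\big)=n^{-I(x)+o(1)}.
$$

This one statement contains both tails. If $x>1$, then $J_n(x)\to0$, so $1-e^{-J_n(x)}\sim J_n(x)$. Hence, for $\delta>0$,
$$
\lim_{n\to\infty}\frac{-\log\mathbb P(\lambda_1(Z)\ge(1+\delta)\Lambda)}{\log n}=I(1+\delta). \tag{1}
$$
By monotonicity in $x$ and continuity of $I$, Theorem 1 also holds with $\le$ in place of $<$. Hence, for $0<\delta<1$ and with $\gamma=\min(\alpha,2)$,
$$
\lim_{n\to\infty}\frac1{\log n}\log\log\frac1{\mathbb P(\lambda_1(Z)\le(1-\delta)\Lambda)}=1-(1-\delta)^{\gamma}. \tag{2}
$$
In particular, $\lambda_1(Z)/\Lambda\to1$ in probability.

### Previous work

For the unweighted graph, Krivelevich and Sudakov [KS] found the typical value of $\lambda_1$. Bhattacharya, Bhattacharya and Ganguly [BBG] found its large deviations. Ganguly and Nam [GN] proved (1) and (2) for Gaussian weights, which correspond to $\alpha=2$ and $\xi\sim N(0,\frac12)$. They also proved structure theorems, which we do not consider.

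For $\alpha\ne2$, statements (1) and (2) are the main results of Ganguly, Hiesmayr and Nam [GHN, Theorems 1.1, 1.2, 1.4 and 1.6]. They assume that both tails of $\xi$ are within constant factors of $e^{-t^\alpha}$, which implies (T). Theirs is the only proof I know of. Han [Han] later adapted it to non-Hermitian matrices, reusing its estimates.

The proof in [GHN] truncates the weights at $(\varepsilon\ell)^{1/\alpha}$ and conditions on the graph of large entries. It then uses:

- the eigenvalue and degree large deviation theorems of [BBG], and the star decomposition from that paper;
- the estimates of [GN] on the size and excess of components, and the van den Berg–Kesten inequality;
- a discretized analysis of the degree profile;
- tail bounds for sums of conditioned Weibull variables;
- further arguments for each of the two lower tails.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5, which imports none of these results. There are three simplifications.

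1. **We truncate at a constant, and do not condition on the graph of large entries.** One exponential moment pays for both the presence of a large edge and its weight. A single convergent sum over connected subgraphs then controls cycles, cliques and total weights together.
2. **For $\alpha>2$, a deterministic inequality for trees reduces $\lambda_1$ to the largest row norm.** One Chernoff bound handles the rows. This replaces the star decomposition and the degree profile.
3. **Both tails come from one list of increasing bad events.** Harris's inequality turns the sum of their probabilities into a bound on $J_n(x)$, whether that sum is small or large.

Section 6 is not needed for Theorem 1. It gives a closed formula for $\phi_\theta(k)$, which was left undetermined in [GHN, Remark 1.5].

Several ideas are retained from [GN, GHN]: separating small entries from large ones, splitting a test vector by the size of its coordinates, Lemma 3 below, and planting stars or cliques. Everything we need of these is proved here.

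Apart from elementary inequalities, we quote three textbook facts.

- **Cayley's formula.** There are $m^{m-2}$ trees on $m$ labelled vertices.
- **Turán's theorem.** A graph with $m$ vertices and $N$ edges has an independent set of size at least $m^2/(2N+m)$.
- **Harris's inequality** ([Har]; see [BLM, Theorem 2.15]). If $\mathcal B_1,\dots,\mathcal B_N$ are increasing events in finitely many independent real random variables, then $\mathbb P(\bigcap_i\mathcal B_i^c)\ge\prod_i(1-\mathbb P(\mathcal B_i))$.

Throughout, $n$ is large, and implied constants may depend on all fixed parameters.

## 2. Two norm bounds

The letter $H$ always denotes a connected graph with at least one edge. We write $|H|$ for its number of edges and $\sum_{ij\in H}$ for a sum over its unordered edges. Its *excess* is $\operatorname{ex}(H)=|H|-|V(H)|\ge-1$.

In this section, $A=(a_{ij})$ is a symmetric matrix that is positive on the edges of $H$ and zero elsewhere. Its operator norm $\|A\|$ is the maximum of $\langle f,Af\rangle$ over unit vectors $f\ge0$, so it increases with the entries. Put
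$$
R=\max_i\Big(\sum_j a_{ij}^2\Big)^{1/2},\qquad
M=\max_{ij\in H}a_{ij},\qquad
F=\Big(\sum_{ij\in H}a_{ij}^2\Big)^{1/2}.
$$

**Lemma 2.** *If $r$ is an integer and $\operatorname{ex}(H)<r$, then*
$$
\|A\|\le\min\{2R,\ R+4\sqrt{MF}\}+rM .
$$

*Proof.* The graph $H$ is a spanning tree plus at most $r$ edges. Deleting these edges lowers the norm by at most $rM$ and does not increase $R$, $M$ or $F$. So it suffices to treat a tree, with $r=0$.

Root the tree, and let $\pi(i)$ be the parent of $i$. Then $A=B+B^{\mathsf T}$, where $(Bf)_i=a_{i\pi(i)}f_{\pi(i)}$ and $Bf$ vanishes at the root. Directly from this formula,
$$
\|Bf\|_2\le R\|f\|_2,\qquad \|Bf\|_2\le F\|f\|_\infty,\qquad \|Bf\|_\infty\le M\|f\|_\infty .
$$
The first bound gives $\|A\|\le2R$.

Now let $f\ge0$ be a unit vector and put $\eta=\sqrt{M/F}$. Write $f=g+h$, where $g$ keeps the coordinates larger than $\eta$ and $h$ keeps the rest. Then $\|g\|_2\|h\|_2\le\frac12$, $\|h\|_\infty\le\eta$ and $\|g\|_1\le1/\eta$. The three bounds, in order, give
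$$
\tfrac12\langle f,Af\rangle=\langle h,Bg\rangle+\langle f,Bh\rangle+\langle g,Bg\rangle
\le\frac R2+F\eta+\frac M\eta=\frac R2+2\sqrt{MF}.\qquad\square
$$

Kittaneh's numerical radius inequality [Kit], applied to $B$, would improve the constant $4$ to $1$. We do not need this.

**Lemma 3** ([GN] for $\alpha=2$, [GHN] for $\alpha<2$). *If $\alpha\le2$ and $H$ has clique number $k$, then $\sum_{ij\in H}a_{ij}^\alpha\ge c_k\|A\|^\alpha$.*

*Proof.* Let $f\ge0$ be a unit vector. Suppose first that $\alpha\le1$. Since $2f_if_j\le1$ for $i\ne j$,
$$
\langle f,Af\rangle\le\sum_{ij\in H} a_{ij}\le\Big(\sum_{ij\in H} a_{ij}^\alpha\Big)^{1/\alpha}.
$$

If $1<\alpha\le2$, put $v_i=f_i^2$. Hölder's inequality gives
$$
\langle f,Af\rangle^\alpha\le 2\,Q(v)^{\alpha-1}\sum_{ij\in H}a_{ij}^\alpha,
\qquad\text{where } Q(v)=2\sum_{ij\in H}(v_iv_j)^{\beta/2}.
$$
It remains to show that $Q\le\phi_{\beta/2}(k)$ on probability vectors. Following Motzkin and Straus [MS], take a maximizer of $Q$ with smallest support. Suppose two vertices $i,j$ of the support are not adjacent. Since $\beta/2\ge1$, the function $Q$ is convex on the segment obtained by moving mass between $i$ and $j$. An endpoint of this segment is then a maximizer with smaller support, a contradiction. So the support is a clique, and the bound follows. $\square$

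## 3. Counting connected subgraphs

From now on, $H$ ranges over the connected subgraphs of the complete graph on $\{1,\dots,n\}$ that have at least one edge.

**Lemma 4.** *For each fixed integer $j\ge-1$,*
$$
\sum_{H:\ \operatorname{ex}(H)\ge j}(4n)^{-|H|}=O(n^{-j}).
$$

*Proof.* Put $q=1/(4n)$. Such a graph on $m$ vertices can be built from a spanning tree, $j+1$ further edges, and an arbitrary set of additional edges. There are $\binom nm m^{m-2}\le(en)^m$ choices for the tree, and at most $m^{2j+2}$ for the further edges. Summing over the additional edges contributes a factor of at most $(1+q)^{m^2/2}\le e^{m/8}$. The total is therefore at most
$$
\sum_{m\ge2}(en)^m\,m^{2j+2}\,q^{m+j}\,e^{m/8}
=q^{j}\sum_{m\ge2}m^{2j+2}\Big(\frac{e^{9/8}}4\Big)^m .
$$
The series converges because $e^{9/8}<4$. $\square$

The next lemma will let us discard the bounded entries of $Z$.

**Lemma 5.** *For every $\varepsilon>0$ and integer $r\ge1$, we have $\mathbb P(\|X\|\ge\varepsilon\Lambda)=O(n^{-r})$.*

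*Proof.* Let $D=\lceil(r+2)L/\ell\rceil$. The probability that some degree is at least $D$ is at most $nd^D/D!=n^{-r-1+o(1)}$.

Colour the edges independently and uniformly with $K=\lceil4d\rceil$ colours. Each colour class is an Erdős–Rényi graph with edge probability at most $1/(4n)$. By Lemma 4, the probability that some class has a component of excess at least $r$ is $O(n^{-r})$.

Outside these two events, apply Lemma 2 to each component of each class. This gives
$$
\|X\|\le K(2\sqrt D+r)=O\big(\sqrt{L/\ell}\,\big)=o(\Lambda).\qquad\square
$$

## 4. The upper bound on $J_n(x)$

For $\alpha>2$, the constant in $\Lambda$ comes from the identity
$$
\kappa:=\min_{t>0}\frac{\ell+t^\alpha}{t^2}=\frac L{\Lambda^2},
\qquad\text{with the minimum attained at } w=\Big(\frac{2\ell}{\alpha-2}\Big)^{1/\alpha}. \tag{3}
$$
Indeed, the derivative vanishes only at $w$, where the value is $\alpha\,2^{-2/\alpha}(\ell/(\alpha-2))^{1-2/\alpha}$.

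Now let $\alpha>0$ be arbitrary. Fix $0<y<x$, $0<s<1$ and an integer $r\ge\max\{1,I(x)\}$. By (T), $\mathbb E e^{s|\xi|^\alpha}<\infty$. So there is a constant $\tau\ge1$ with
$$
d\;\mathbb E\big[e^{s|\xi|^\alpha}\mathbf 1_{|\xi|>\tau}\big]\le\tfrac14 .
$$
Call an edge $ij$ *large* if $|Z_{ij}|>\tau$. For $u\ge0$, define the event
$$
\mathcal E(H,u)=\Big\{\text{all edges of $H$ are large, and }\sum_{ij\in H}|Z_{ij}|^\alpha\ge uL\Big\}.
$$
By Markov's inequality and independence,
$$
\mathbb P(\mathcal E(H,u))\le n^{-su}\Big(\frac dn\,\mathbb E\big[e^{s|\xi|^\alpha}\mathbf 1_{|\xi|>\tau}\big]\Big)^{|H|}\le n^{-su}(4n)^{-|H|}. \tag{4}
$$
Lemma 4 now gives, for each fixed integer $j\ge-1$,
$$
\sum_{H:\ \operatorname{ex}(H)\ge j}\mathbb P(\mathcal E(H,u))=O(n^{-j-su}). \tag{5}
$$

We call the following events *bad*:

- **(a)** the event $\{\tau\|X\|\ge(x-y)\Lambda/2\}$;
- **(b)** the event $\mathcal E(H,0)$, for each $H$ with $\operatorname{ex}(H)\ge r$;
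- **(c)** if $\alpha\le2$, the event $\mathcal E(H,c_ky^\alpha)$, for each $H$ with $\operatorname{ex}(H)<r$, where $k$ is the clique number of $H$;
- **(d)** if $\alpha>2$, the event $\mathcal E(H,(r+1)/s)$, for each $H$;
- **(e)** if $\alpha>2$, the event $\{\sum_jZ_{ij}^2\ge y^2\Lambda^2\}$, for each vertex $i$.

**Step 1. If no bad event occurs, then $\lambda_1(Z)<x\Lambda$.**

For a component $H$ of the graph of large edges, let $A_H$ carry the weights $|Z_{ij}|$ on the edges of $H$. Replacing the entries of $Z$ by their absolute values gives
$$
\lambda_1(Z)\le\tau\|X\|+\max_H\|A_H\|,
$$
where the maximum is over these components and is zero if there are none. Since (a) does not occur, it suffices to show that $\|A_H\|\le(y+o(1))\Lambda$ uniformly in $H$. Since no event (b) occurs, $\operatorname{ex}(H)<r$.

If $\alpha\le2$, avoiding (c) gives $\sum_{ij\in H}|Z_{ij}|^\alpha<c_k(y\Lambda)^\alpha$. Lemma 3 then gives $\|A_H\|<y\Lambda$.

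If $\alpha>2$, avoiding (d) gives $\sum_{ij\in H}|Z_{ij}|^\alpha=O(L)$. So $M=O(L^{1/\alpha})$, and $F^2=O(L)$ because all weights on $H$ exceed $1$. Avoiding (e) gives $R\le y\Lambda$. By Lemma 2,
$$
\|A_H\|\le y\Lambda+O\big(L^{\frac14+\frac1{2\alpha}}\big)=(y+o(1))\Lambda ,
$$
since $\frac14+\frac1{2\alpha}<\frac12$ and $\Lambda=L^{1/2-o(1)}$.

**Step 2. The probabilities of the bad events sum to at most $n^{-I(z)+o(1)}$, where $z=s^{1/\gamma}y$.**

By Lemma 5 and (5), the events (a), (b) and (d) contribute $O(n^{-r})$. This suffices, because $r\ge I(x)\ge I(z)$.

Consider (c). A connected graph with $m$ vertices that contains a $k$-clique has at least $\binom k2+m-k$ edges. Hence $k(k-3)/2\le\operatorname{ex}(H)<r$, so only boundedly many $k$ occur. By (5), each $k$ contributes
$$
O\big(n^{-k(k-3)/2-sc_ky^\alpha}\big)=O(n^{-I(z)}).
$$

Consider (e). By (3), $\kappa\xi^2\le\ell+|\xi|^\alpha$. Therefore $\mathbb Ee^{s\kappa\xi^2}\le L^s\,\mathbb Ee^{s|\xi|^\alpha}=o(L)$. Markov's inequality gives
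$$
\mathbb P\Big(\sum_jZ_{ij}^2\ge y^2\Lambda^2\Big)
\le e^{-s\kappa y^2\Lambda^2}\Big(1+\frac dn\,\mathbb Ee^{s\kappa\xi^2}\Big)^n=n^{-sy^2+o(1)}. \tag{6}
$$
Summing over $i$ gives $n^{1-sy^2+o(1)}=n^{-I(z)+o(1)}$.

**Step 3. Harris's inequality.**

Every bad event is increasing in the independent variables $X_{ij}$ and $|Y_{ij}|$, $i<j$. By Lemma 5, (4) and (6), each has probability at most $\frac12$. Since $-\log(1-p)\le2p$ for $0\le p\le\frac12$, Steps 1 and 2 and Harris's inequality give
$$
J_n(x)\le-\sum_{\mathcal B\text{ bad}}\log\big(1-\mathbb P(\mathcal B)\big)\le2\sum_{\mathcal B\text{ bad}}\mathbb P(\mathcal B)\le n^{-I(z)+o(1)} .
$$
Let $s\uparrow1$ and $y\uparrow x$. By continuity of $I$, we obtain $J_n(x)\le n^{-I(x)+o(1)}$.

## 5. The lower bound on $J_n(x)$

### Stars

We first show that, for all $\alpha>0$ and $x>0$,
$$
J_n(x)\ge n^{1-x^\gamma+o(1)}. \tag{7}
$$
If $\alpha\le2$, let $w=x\Lambda$ and $m=1$. If $\alpha>2$, take $w$ from (3) and let $m=\lceil x^2\Lambda^2/w^2\rceil$, noting that $\Lambda^2/w^2=L/(\ell+w^\alpha)$. In both cases,
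$$
w\to\infty,\qquad m=O(L/\ell),\qquad w\sqrt m\ge x\Lambda,\qquad m(\ell+w^\alpha)=(x^\gamma+o(1))L .
$$

Expose the graph $X$ on the first $\lceil n/2\rceil$ vertices. Its number of edges $N$ satisfies
$$
\mathbb Ee^N\le\big(1+(e-1)d/n\big)^{n^2/2}\le e^{dn}.
$$
So $N\le(d+1)n$ except with probability at most $e^{-n}$. Condition on an exposed graph with $N\le(d+1)n$. By Turán's theorem, it has an independent set $U$ with $|U|\ge n/(8d+12)$.

For each of the other $\lfloor n/2\rfloor$ vertices $i$, count the $j\in U$ with $Z_{ij}\ge w$. These counts are independent binomial variables with parameters $|U|$ and $p=\frac dn\mathbb P(\xi\ge w)$. By (T) and $\log m\le\ell$, each count equals $m$ with probability at least
$$
\Big(\frac{|U|p}m\Big)^m(1-p)^n\ge\exp\big(-m\ell-(1+o(1))mw^\alpha-O(m)\big)=n^{-x^\gamma+o(1)},
$$
uniformly in the exposed graph.

Suppose some count equals $m$. Since $U$ is independent, a principal submatrix of $Z$ is then a star with $m$ weights, each at least $w$. Take the unit vector equal to $1/\sqrt2$ at its centre and $1/\sqrt{2m}$ at its leaves. It shows that $\lambda_1(Z)\ge w\sqrt m\ge x\Lambda$. Therefore
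$$
\mathbb P(\lambda_1(Z)<x\Lambda)\le e^{-n}+e^{-a},\qquad\text{where } a=n^{1-x^\gamma+o(1)}.
$$
Since $a\le n/2$, we get $J_n(x)\ge a-\log(1+e^{a-n})\ge a-e^{-n/2}$. This proves (7).

### Cliques

The bound (7) is the required one whenever $I(x)=x^\gamma-1$. In the remaining case, $1<\alpha\le2$ and the minimum defining $I(x)$ is attained at some $k\ge3$.

Let $N_k$ be the number of $k$-cliques in $X$, so that $\mathbb EN_k=\Theta(n^{-k(k-3)/2})$. Sorting pairs of cliques by their number $j$ of common vertices gives
$$
\frac{\mathbb EN_k^2}{\mathbb EN_k}\le\sum_{j=0}^k\binom kj n^{k-j}\Big(\frac dn\Big)^{\binom k2-\binom j2}=O(1),
$$
because $\binom k2-\binom j2=\frac12(k-j)(k+j-1)\ge k-j$. Hence
$$
\mathbb P(N_k>0)\ge\frac{(\mathbb EN_k)^2}{\mathbb EN_k^2}=\Omega\big(n^{-k(k-3)/2}\big).
$$

Let $v$ attain $\phi=\phi_{\beta/2}(k)$. Put $f_i=\sqrt{v_i}$ and $b_{ij}=(f_if_j)^{\beta-1}/\phi$. Then $f$ is a unit vector. Since $\alpha(\beta-1)=\beta$,
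$$
\sum_{i\ne j}b_{ij}f_if_j=1,\qquad \sum_{i<j}b_{ij}^\alpha=\tfrac12\phi^{1-\alpha}=c_k .
$$

Given $X$ with $N_k>0$, choose a $k$-clique and label its vertices $1,\dots,k$. By (T), the conditional probability that $Y_{ij}\ge x\Lambda b_{ij}$ for all $i<j\le k$ is $n^{-c_kx^\alpha+o(1)}$. (A pair with $b_{ij}=0$ contributes the positive constant $\mathbb P(\xi\ge0)$.) On this event, $\lambda_1(Z)\ge\langle f,Zf\rangle\ge x\Lambda$. Thus
$$
J_n(x)\ge\mathbb P(\lambda_1(Z)\ge x\Lambda)\ge n^{-k(k-3)/2-c_kx^\alpha+o(1)}=n^{-I(x)+o(1)} .
$$
This completes the proof of Theorem 1. $\blacksquare$

## 6. The rate function in closed form

It is shown in [GHN, Lemma 3.4] that $\phi_\theta(k)$ has a maximizer with at most two distinct nonzero values. In fact one value suffices.

**Proposition 6.** *For $\theta\ge1$ and $k\ge2$,*
$$
\phi_\theta(k)=\max_{2\le j\le k}\,(j-1)\,j^{1-2\theta}.
$$
*Consequently, for $0<\alpha\le2$,*
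$$
I(x)=\min_{k\ge2}\Big\{\frac{k(k-3)}2+\binom k2\Big(\frac x{k-1}\Big)^\alpha\Big\}.
$$

*Proof.* The uniform vector on $j$ coordinates gives the value $(j-1)j^{1-2\theta}$. So only the upper bound on $\phi_\theta(k)$ needs proof. For $\theta=1$, the objective is $1-\sum_i v_i^2\le1-1/k$.

Let $1<\theta\le2$, and suppose a maximizer has two coordinates $a>b>0$. Vary them with $a+b$ fixed, using the parameter $P=ab$, which lies in the open interval $(0,(a+b)^2/4)$. Up to an additive constant, the objective is $2P^\theta+2S(a^\theta+b^\theta)$, where $S\ge0$ is the sum of the $\theta$-th powers of the other coordinates. We have
$$
\frac{d}{dP}(a^\theta+b^\theta)=-\theta\,\frac{a^{\theta-1}-b^{\theta-1}}{a-b}=-\frac{\theta(\theta-1)}{a-b}\int_b^at^{\theta-2}\,dt .
$$
As $P$ increases, the interval $[b,a]$ shrinks about its fixed midpoint. The average of the convex function $t^{\theta-2}$ over it therefore does not increase. So $a^\theta+b^\theta$ is convex in $P$, and the objective is strictly convex in $P$. It cannot have an interior maximum, a contradiction. Hence all nonzero coordinates of a maximizer are equal, which proves the formula in this range. In particular, $\phi_2(k)=\frac18$.

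For $\theta>2$, the bound $v_iv_j\le\frac14$ gives $\phi_\theta(k)\le4^{2-\theta}\phi_2(k)=2^{1-2\theta}$. This is the term $j=2$.

Now let $1<\alpha\le2$. Since $(\alpha-1)(\beta-1)=1$, the formula for $\phi_{\beta/2}$ gives
$$
c_k=\min_{2\le j\le k}\binom j2(j-1)^{-\alpha}.
$$
As $k(k-3)/2$ is increasing for $k\ge2$, the resulting minimum over pairs $j\le k$ in $I(x)$ is attained with $j=k$. For $\alpha\le1$, both expressions for $I(x)$ equal $x^\alpha-1$, because $\binom k2(k-1)^{-\alpha}\ge1$. $\square$
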